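\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Gr}{\widehat{\mathrm{Gr}}}
\newcommand{\What}{\widehat{W}}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newenvironment{result}[1]{\par\medskip\noindent{\sc #1:}\ \itshape}{\par\medskip}

\begin{document}

\title{Factoring the Schubert classes of a loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Let $G$ be a simple, simply connected complex group with maximal compact subgroup $K$. The Pontryagin ring $H_*(\Om K)$ has a basis of Schubert classes $\xi_A$, indexed by the dominant alcoves $A$. Magyar \cite[Theorem A]{M} proved that a Schubert class factors whenever an anti-dominant translation can be split off its Weyl group element. For $\SL_4$ he also noticed a factorization which his theorem does not explain. Here we ask for all factorizations, and prove three results:
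\medskip
\begin{enumerate}
\item[A.] In every type, a necessary and sufficient condition for one equivariant Schubert class to be the product of two others: the dimensions add and the moment polytopes add.
\smallskip
\item[B.] In types $A$, $D$, $E$, the same condition is necessary and sufficient for $\xi_A=\xi_B\,\xi_C$ in ordinary homology.
\smallskip
\item[C.] For $\SL_n$, the factorization of every Schubert class (that is, every $k$-Schur function) into irreducible polynomials, over any field. Each factor is again a Schubert class, and an explicit rule finds it.
\end{enumerate}
\medskip

The guiding idea is to treat an alcove as a vector of integers indexed by the positive roots, and to add such vectors. The sum $B+C$ need not be an alcove, but it always defines a variety, and this variety is one component of a cycle representing $\xi_B\,\xi_C$. Results A and B come from deciding when it is the only component and when its class is a Schubert class. Result C must also exclude factors which are not classes of varieties; for this we compare two leading forms of a polynomial.

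Background is in \S1, and the three theorems are stated in \S2.3, \S3.2 and \S4.1. The obvious extensions of the last two are false. Theorem B fails for every group which is not simply laced, and for $\mathrm{Spin}_8$ a Schubert class can have a factor which is not a multiple of a Schubert class (\S3.3). We do not classify the additional non-equivariant identities in types $B$, $C$, $F$, $G$, nor the irreducible factors outside type $A$.

Factorization by translations also appears, equivariantly, in the work of Peterson and Lam--Shimozono \cite{P,LS2}. For $\SL_n$, Lam \cite{L} identified the Schubert classes with $k$-Schur functions, and it becomes the $k$-rectangle rule of Lapointe and Morse \cite{LM}; see \cite{T} for a $K$-theoretic version. The closest result to ours is that of Denton \cite{D}, who went beyond rectangles by factoring any $k$-Schur function whose $k$-boundary is disconnected. The type $A$ product formulas should be credited to these authors. Their conditions are sufficient ones, and to our knowledge no converse or irreducibility theorem was known. (The term ``$k$-irreducible'' in this literature means only that no rectangle can be removed.) Factorizations in other rings, of ordinary and of certain universal Schubert polynomials, have recently been studied in \cite{HMS,Fe}.

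Several tools are borrowed. Multiplying cycles by fusion and comparing their polytopes comes from the theory of Mirkovi\'c--Vilonen cycles \cite{MV,AK,Ka}. Degeneration by root subgroups is used in \cite{Hi,Br,Kn}. The leading form lemma of \S4.2 is a version of the shift invariance of $k$-Schur functions \cite{BMPS}, and is related to the filtrations of Leung and Li \cite{LL}.

\section{Background on alcoves and cycles}

\subsection{Alcove coordinates}

Fix a maximal torus $T\subset G$ and positive roots $\Delta^+$, with simple roots $\alpha_i$, highest root $\theta$, and maximal unipotent subgroup $U$. Let $W\subset\What$ be the finite and affine Weyl groups, and $Q^\vee\subset P^\vee$ the coroot and coweight lattices. The hyperplanes $\alpha=m$, for $m\in\Z$, cut $Q^\vee\otimes\R$ into open alcoves. We identify an alcove $A$ with the function
$$
\Delta^+\to\Z\,,\qquad \alpha\mapsto A_\alpha:=\lfloor\alpha(p)\rfloor\qquad(p\in A)\,.
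$$
Thus the fundamental alcove is $0$, and $B+C$ always means the sum of functions.

For any $\ka:\Delta^+\to\Z$, put $|\ka|:=\sum_\alpha\ka_\alpha$. The \emph{carries} of $\ka$ are the numbers
$$
\ka_{\alpha+\beta}-\ka_\alpha-\ka_\beta\qquad(\alpha,\beta,\alpha+\beta\in\Delta^+)\,.
$$
We call $\ka$ \emph{superadditive} if all its carries are non-negative. By a theorem of Shi \cite{Sh}, $\ka$ is an alcove if and only if each carry is $0$ or $1$. An alcove is \emph{dominant} if its values are non-negative; it suffices to check this on the simple roots. We write $\ep_\alpha$ for the function equal to $1$ at $\alpha$ and $0$ elsewhere.

A coweight $\lam\in P^\vee$ gives the function $\alpha\mapsto\alpha(\lam)$. These are exactly the alcoves with all carries zero. We say that $\ka$ is \emph{linear at the node} $i$ if it agrees with some coweight on all the positive roots involving $\alpha_i$.

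If $w\in\What$ is minimal in $wW$, then $w^{-1}$ takes the fundamental alcove to a dominant alcove $A$ with $|A|=\ell(w)$. This is a bijection, and we index Schubert classes by either $w$ or $A$. In this notation, Magyar's theorem reads
$$
\xi_{B+\lam}=\xi_B\,\xi_\lam\qquad\text{for $B$ a dominant alcove and $\lam\in P^\vee$ dominant.}
$$

\subsection{Schubert varieties}

The $T$-fixed points of the affine Grassmannian $\Gr=G\lt/G[[t]]\simeq\Om K$ are the points $L_\mu:=t^{-\mu}G[[t]]$ for $\mu\in Q^\vee$. Write $x_\alpha(f):=\exp(fe_\alpha)$, where $e_\alpha$ is a root vector. The root subgroup $x_\alpha(\C t^m)$ belongs to the affine root $\alpha+m$. It fixes $L_\mu$ if $\alpha(\mu)+m\geq0$. Otherwise
\begin{equation}\label{curve}
\lim_{y\to\infty}x_\alpha(yt^m)L_\mu=L_{\mu'}\,,
\end{equation}
where $\mu'$ is the reflection of $\mu$ in the hyperplane $\alpha+m=0$.

A superadditive $\ka$ defines a subgroup of $U\lt$,
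$$
U_\ka:=\prod_{\alpha>0}x_\alpha\big(t^{-\ka_\alpha}\C[[t]]\big)\,,
$$
where the product may be taken in any order. If also $\ka\geq0$, we put
$$
X_\ka:=\overline{U_\ka L_0}\,,\qquad P_\ka:=\mathrm{conv}\{\mu\mid L_\mu\in X_\ka\}\,.
$$
The variety $X_\ka$ is irreducible, projective, and stable under $T[[t]]$. It has dimension $|\ka|$ and is smooth at $L_0$, where $\alpha$ is a tangent weight of multiplicity $\ka_\alpha$. We call $P_\ka$ its \emph{moment polytope}.

The affine roots positive on an alcove $A$ define an Iwahori subgroup $I_A$. Its orbits on $\Gr$ are the cells $I_AL_\mu$. The dimension of such a cell is the number of affine roots positive on $A$ and negative at $\mu$, namely
\begin{equation}\label{length}
\ell_A(\mu):=\sum_{\alpha>0}\max\big(A_\alpha-\alpha(\mu)\,,\ \alpha(\mu)-A_\alpha-1\big)\,.
\end{equation}
If $A$ is the dominant alcove of $w$, then $X_A=\overline{I_AL_0}$ is the usual Schubert variety of $w$, translated by $w^{-1}$. Hence $[X_A]=\xi_A$, and in terms of Bruhat order
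$$
P_A=\mathrm{conv}\{w^{-1}x(0)\mid x\leq w\}\,.
$$
Formula \eqref{length} defines a convex function of real $\mu$. It equals $|A|$ at $0$ and is smaller at the other fixed points of $X_A$. Therefore
\begin{equation}\label{top}
\ell_A(\mu)<|A|\qquad\text{for all }\mu\in P_A\setminus\{0\}\,.
\end{equation}

\subsection{Homology}

The class of an irreducible projective subvariety of $\Gr$ is a nonzero sum of Schubert classes with non-negative integer coefficients \cite{Hi,FMSS}. Consequently:
\begin{equation}\label{irred}
\text{an effective cycle whose class is a Schubert class is irreducible and reduced.}
\end{equation}

The equivariant Pontryagin ring $H^T_*(\Gr)$ is free over $H_T^*(\mathrm{pt})$. For any fixed alcove $A$, the classes $[\overline{I_AL_\mu}]_T$ form a basis. Localization embeds this ring in the group algebra of $Q^\vee$ over the fraction field of $H_T^*(\mathrm{pt})$, with $[L_\mu]_T\mapsto z^\mu$. The image of $[Y]_T$ involves only those $z^\mu$ with $L_\mu\in Y$. If $Y$ is smooth at $L_\mu$, the coefficient of $z^\mu$ is the inverse of the product of the tangent weights.

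In \S3.3 we use the Chevalley formula \cite[Proposition 2.17]{LS1}:
\begin{equation}\label{chev}
\xi_{s_0}\,\xi_w=\sum_i a_i^\vee\,\xi_{s_iw}\,.
\end{equation}
The sum is over the affine nodes $i$ with $s_iw>w$ and $s_iw$ minimal in its coset, and $\sum_i a_i^\vee\alpha_i^\vee$ is the canonical central element. The terms correspond to the walls of the alcove of $w$ whose crossing raises a coordinate.

\section{Moment polytopes and factorization}

\subsection{Support functions}

Let $\omega$ be a weight and $\varpi$ the dominant weight in $W\omega$. Let $V$ be the irreducible module of highest weight $\varpi$, let $v\in V$ be an extremal vector of weight $\omega$, and let $v^*\in V^*$ be a lowest weight vector. As in \cite{Ka}, define
$$
D_\omega(gG[[t]]):=\text{the order of the pole of }g^{-1}v\in V\lt\,.
$$
The sets $\{D_\omega\leq d\}$ are closed, and $D_\omega(L_\mu)=-\omega(\mu)$.

Let $U'$ be a Weyl conjugate of $U$ fixing $v$. Then $D_\omega$ is constant on $U'\lt$-orbits. Each point of $\Gr$ lies in such an orbit $U'\lt L_\mu$, and then has $L_\mu$ in the closure of its $T$-orbit. So on a closed $T$-stable variety, the maximum of $D_\omega$ is attained at a fixed point.

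For any superadditive $\ka$, let $M_\ka(\omega)$ be the largest pole order of $\langle v^*,gv\rangle$ for $g\in U_\ka$. If $\ka\geq0$, then $U\subset U_\ka$. Since $Uv^*$ spans $V^*$, we obtain
$$
M_\ka(\omega)=\max_{X_\ka}D_\omega=\max_{\mu\in P_\ka}\big(-\omega(\mu)\big)\qquad(\ka\geq0)\,.
$$
We note two consequences. First, $M_\ka$ vanishes on dominant weights, so $P_\ka$ lies in the cone spanned by the positive coroots. Second, $D_{\omega+\omega'}=D_\omega+D_{\omega'}$ for $\omega,\omega'$ in a common Weyl chamber, and each maximum is attained on a dense open subset of $X_\ka$. Thus $M_\ka$ is linear on each chamber, and is determined by its values on the orbits $W\varpi_i$ of the fundamental weights.

\subsection{Fusion}

\begin{result}{Lemma 1}
For dominant alcoves $B,C$, there is an effective $T$-stable cycle $Z$ in $\Gr$ such that:
\begin{enumerate}
\item[(i)] $[Z]=\xi_B\,\xi_C$;
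\item[(ii)] $X_{B+C}$ is a component of $Z$;
\item[(iii)] the convex hull of $\{\mu\mid L_\mu\in Z\}$ is the Minkowski sum $P_B+P_C$.
\end{enumerate}
\end{result}

\begin{proof}
The Beilinson--Drinfeld Grassmannian (see \cite{MV}) parametrizes a point $s\in\C$ together with a $G$-bundle on the $t$-line trivialized away from $\{0,s\}$. It is ind-projective over the $s$-line. Using the local parameters $t$ and $t-s$, its fiber is $\Gr\times\Gr$ for $s\neq0$ and $\Gr$ for $s=0$. Let $\mathcal X$ be the closure of $X_B\times X_C\times\C^\times$, and let $Z$ be the cycle of its fiber over $0$. It has pure dimension $|B|+|C|$.

(i) The section $t^{-\mu}(t-s)^{-\nu}$ shows that $(L_\mu,L_\nu)$ specializes to $L_{\mu+\nu}$. Specialization of equivariant classes is $H_T^*(\mathrm{pt})$-linear, so localization gives $[Z]_T=[X_B]_T[X_C]_T$. Now forget the torus action.

(ii) For polynomials $f_\alpha(t)$, consider the section
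$$
s\ \longmapsto\ \prod_{\alpha>0}x_\alpha\!\left(\frac{f_\alpha(t)}{t^{B_\alpha}(t-s)^{C_\alpha}}\right).
$$
For $s\neq0$, its expansions at $0$ and at $s$ lie in $U_B$ and $U_C$. So the whole section lies in $\mathcal X$. The values at $s=0$ fill out $U_{B+C}L_0$, which has dimension $|B|+|C|$.

(iii) The sections used in (i) show that the hull contains $P_B+P_C$. For the reverse inclusion, regard $v$ as a rational section of the vector bundle associated to $V$. Regularity of $t^{M_B(\omega)}(t-s)^{M_C(\omega)}v$ is a closed condition. It holds on $\mathcal X$ for $s\neq0$, hence also for $s=0$. Thus $D_\omega\leq M_B(\omega)+M_C(\omega)$ on $Z$, for every $\omega$.
\end{proof}

\subsection{Factorization}

Recall that $X_A$ is the Schubert variety of the dominant alcove $A$, translated so that its top fixed point is $L_0$. It has dimension $|A|$ and moment polytope $P_A$.

\begin{result}{Theorem A}
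Let $G$ be of any type. For dominant alcoves $A,B,C$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A=B+C$, and $\xi_A=\xi_B\,\xi_C$ in $H_*(\Om K)$;
\item[(b)] $|A|=|B|+|C|$ and $P_A=P_B+P_C$;
\item[(c)] $[X_A]_T=[X_B]_T\,[X_C]_T$ in $H^T_*(\Gr)$.
\end{enumerate}
They hold whenever $A=B+C$ and, at each node of the Dynkin diagram, at least one of $B,C$ is linear.
\end{result}

\begin{proof}
Assume (a). By \eqref{irred}, the cycle $Z$ of Lemma 1 is irreducible. So $Z=X_{B+C}=X_A$, and (b) follows from Lemma 1(iii).

Assume (b), and expand $\eta:=[X_B]_T[X_C]_T$ in the basis $[\overline{I_AL_\mu}]_T$. The coefficient at $\mu$ is a polynomial of degree $\ell_A(\mu)-|A|$, so only terms with $\ell_A(\mu)\geq|A|$ occur. Take any term with $\ell_A(\mu)$ maximal. No other term can cancel its $z^\mu$, so $z^\mu$ occurs in $\eta$, and $\mu\in P_B+P_C=P_A$. By \eqref{top}, $\mu=0$. It follows that $\eta=c\,[X_A]_T$ for a constant $c$. Since $P_B$ and $P_C$ lie in the positive cone, comparing coefficients of $z^0$ gives
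$$
\prod_{\alpha>0}\alpha^{-B_\alpha-C_\alpha}=c\prod_{\alpha>0}\alpha^{-A_\alpha}\,.
$$
Distinct positive roots are not proportional. Hence $A=B+C$ and $c=1$, which proves (c).

Assume (c). The same comparison gives $A=B+C$, and forgetting the torus gives (a).

For the last assertion, it suffices by \S2.1 to show that $M_A(\omega)=M_B(\omega)+M_C(\omega)$ for each $i$ and each $\omega\in W\varpi_i$. The root subgroups for positive roots not involving $\alpha_i$ fix $v^*$. Placing them first in the product defining $U_\ka$, we see that $M_\ka(\omega)$ depends only on the values of $\ka$ at roots involving $\alpha_i$. Suppose that $C$ agrees with $\lam\in P^\vee$ on those roots. Since $U_{\ka+\lam}=t^{-\lam}U_\ka t^{\lam}$, we have
$$
M_{\ka+\lam}(\omega)=M_\ka(\omega)+(\varpi_i-\omega)(\lam)\,.
$$
Applying this to $\ka=B$ and to $\ka=0$, and using $M_0=0$, gives
$$
M_A(\omega)=M_{B+\lam}(\omega)=M_B(\omega)+M_\lam(\omega)=M_B(\omega)+M_C(\omega)\,.\qedhere
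$$
\end{proof}

Magyar's theorem is the case in which $C$ is a coweight. For a larger family, let $\chi_u$ be the indicator function of $\{\alpha>0\mid u\alpha<0\}$ for $u\in W$, so that $\lam-\chi_u$ is an alcove for each coweight $\lam$. Suppose that $u,u'\in W$ have disjoint, non-adjacent supports in the Dynkin diagram. Then $\chi_{uu'}=\chi_u+\chi_{u'}$, and $\chi_u$ is linear at each node outside the support of $u$. So in every type
$$
\xi_{\lam-\chi_u}\ \xi_{\lam'-\chi_{u'}}=\xi_{\lam+\lam'-\chi_{uu'}}
$$
whenever the two alcoves on the left are dominant.

\section{Simply laced groups}

\subsection{Degeneration by a root subgroup}

In \S3.1 we take $G$ to be simply laced, and identify roots with coroots so that $(\alpha,\alpha)=2$.

\begin{result}{Proposition 2}
Let $\ka\geq0$ be superadditive. If $[X_\ka]$ is a Schubert class, then $\ka$ is an alcove.
\end{result}

\begin{proof}
We use induction on $\sum_\gamma\ka_\gamma\hgt(\gamma)$, and write $X:=X_\ka$. We will need the following bound:
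\begin{enumerate}
\item[$(*)$] A variety $Y\ni L_0$ is stable under at most $\dim Y$ of the subgroups $x_\gamma(\C t^m)$ with $\gamma>0$ and $m<0$.
\end{enumerate}
Indeed, applying a product of $N$ distinct such subgroups to $L_0$ gives a map $\C^N\to Y$ with injective differential at the origin.

Consider the pairs $(\alpha,j)$ with $\alpha>0$ and $j>\ka_\alpha$ for which $x_{-\alpha}(\C t^j)$ does not stabilize $X$. There are finitely many, since these subgroups act trivially on $X$ for large $j$.

Suppose there are none. Whenever $\alpha,\beta,\alpha+\beta\in\Delta^+$, the commutators of $x_{\alpha+\beta}(\C t^{-\ka_{\alpha+\beta}})$ with $x_{-\alpha}(\C t^{\ka_\alpha+1})$ stabilize $X$. By $(*)$, this forces $\ka_{\alpha+\beta}-\ka_\alpha-1\leq\ka_\beta$. So $\ka$ is an alcove.

Otherwise, choose such a pair with $j-\ka_\alpha$ maximal and, subject to this, with $\hgt(\alpha)$ minimal. We will derive a contradiction. Let $u_y:=x_{-\alpha}(yt^j)$, and let $Y$ be the limit cycle of $u_yX$ as $y\to\infty$. It is homologous to $X$, so it is an irreducible variety by \eqref{irred}. It contains $L_0$ and is stable under every $u_y$.

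\smallskip
{\it Step 1: the limit.} The pairs of positive roots of the form $\beta$, $\gamma=\alpha+\beta$ are pairwise disjoint. Define $\ka'$ on each such pair by
$$
\ka'_\beta:=\max(\ka_\beta\,,\,\ka_\gamma-j)\,,\qquad \ka'_\gamma:=\min(\ka_\gamma\,,\,\ka_\beta+j)\,,
$$
and let $\ka'=\ka$ elsewhere. Then $\ka'\geq0$ and $|\ka'|=|\ka|$. We claim that $x_\gamma(\C t^m)$ stabilizes $Y$ whenever $\gamma>0$ and $m\geq-\ka'_\gamma$.

To see this, take $\gamma>0$, $m\geq-\ka_\gamma$ and $g:=x_\gamma(at^m)$. If $u_y^{-1}gu_y$ stabilizes $X$ for all $y$, then $g$ stabilizes $Y$. There are four cases.
\begin{itemize}
\item If $(\gamma,\alpha)\leq0$, then $g$ commutes with $u_y$, so it stabilizes $Y$.
\item If $\gamma=\alpha+\beta$ with $\beta>0$, the conjugates of $g$ by $u_y^{\pm1}$ have the form $x_\gamma(at^m)\,x_\beta(\pm ayt^{m+j})$. So $g$ stabilizes $Y$ provided $m+j\geq-\ka_\beta$. Without this proviso, $u_ygu_y^{-1}$ still stabilizes $u_yX$. Replacing $a$ by $a/y$ and letting $y\to\infty$, we find that $x_\beta(\C t^{m+j})$ stabilizes $Y$.
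\item If $\alpha=\gamma+\delta$ with $\delta>0$, then $u_y^{-1}gu_y=g\,x_{-\delta}(\pm ayt^{m+j})$. Superadditivity gives $m+j-\ka_\delta\geq j-\ka_\alpha$, and $\hgt(\delta)<\hgt(\alpha)$. By the choice of $(\alpha,j)$, this element stabilizes $X$.
\item If $\gamma=\alpha$, then $m+j\geq1$. Multiplying $2\times2$ matrices gives
$$
u_y^{-1}gu_y\in x_{-\alpha}(t^{m+2j}\C[[t]])\cdot T[[t]]\cdot x_\alpha(t^m\C[[t]])\,.
$$
This stabilizes $X$, because $m+2j>j$.
\end{itemize}
Together these prove the claim.

Since $|\ka'|=\dim Y$, the bound $(*)$ shows that no other $x_\gamma(\C t^m)$ with $\gamma>0$ stabilizes $Y$. Taking commutators, we see that $\ka'$ is superadditive. Then $X_{\ka'}\subset Y$, and so $Y=X_{\ka'}$. As $Y$ is stable under the $u_y$ and $X$ is not, $\ka'\neq\ka$. Hence $\sum\ka'_\gamma\hgt(\gamma)<\sum\ka_\gamma\hgt(\gamma)$. By induction, $\ka'$ is an alcove $A$.

\smallskip
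{\it Step 2: a fixed point which is too high.} Choose $\beta$ of minimal height with $A_\beta>\ka_\beta$, and put $b:=A_\beta$. By the definition of $\ka'$, the sum $\gamma:=\alpha+\beta$ is a root, and
$$
\ka_\gamma=b+j\,,\qquad A_\gamma<b+j\,.
$$
If $\beta=\beta_1+\beta_2$ with $\beta_1,\beta_2\in\Delta^+$, then minimality gives
$$
b>\ka_\beta\geq\ka_{\beta_1}+\ka_{\beta_2}\geq A_{\beta_1}+A_{\beta_2}\,,
$$
so that $b=A_{\beta_1}+A_{\beta_2}+1$.

Now evaluate \eqref{length} at $\mu=b\beta$. A root $\delta$ orthogonal to $\beta$ contributes $A_\delta$. A pair $\delta$, $\delta+\beta$ contributes $(A_\delta+b)+(A_{\delta+\beta}-b)$. A pair $\beta_1,\beta_2$ with sum $\beta$ contributes $A_{\beta_2}+A_{\beta_1}$. Finally $\beta$ contributes $b-1$. Therefore
$$
\ell_A(b\beta)=|A|-1\,.
$$

By \eqref{curve}, the variety $X$ contains $L_{(b+j)\gamma}$. Again by \eqref{curve}, the limit of this point under $u_y$ is $L_\nu$, where
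$$
\nu:=(b+j)\gamma-b\alpha=b\beta+j\gamma\neq0\,.
$$
So $\nu\in P_A$. The affine root $b+j-\gamma$ is positive on $A$ and has value $-j$ at $\nu$, and its reflection takes $\nu$ to $b\beta$. Thus $L_{b\beta}$ lies in the boundary of the cell $I_AL_\nu$. This gives $\ell_A(\nu)\geq|A|$, contradicting \eqref{top}.
\end{proof}

\subsection{Necessity}

\begin{result}{Theorem B}
Let $G$ be of type $A$, $D$ or $E$. For dominant alcoves $A,B,C$, we have $\xi_A=\xi_B\,\xi_C$ in $H_*(\Om K)$ if and only if
$$
|A|=|B|+|C|\qquad\text{and}\qquad P_A=P_B+P_C\,.
$$
In that case $A=B+C$, and the identity also holds equivariantly.
\end{result}

\begin{proof}
Suppose $\xi_A=\xi_B\,\xi_C$. By Lemma 1 and \eqref{irred}, $[X_{B+C}]=\xi_A$. By Proposition 2, $B+C$ is an alcove, so it equals $A$. Everything now follows from Theorem A.
\end{proof}

\subsection{Limits of the theorems}

The first assertion of Theorem B fails for every $G$ which is not simply laced. In each of the types $B_n$, $C_n$, $F_4$, $G_2$ there is a short simple root $\alpha_i$ with $a_i^\vee=1$. Far inside the dominant chamber, take a vertex $q$ which is opposite to walls of type $i$. Let $C$ be the alcove containing $q+\varepsilon\rho^\vee$, where $\rho^\vee$ is the sum of the fundamental coweights and $\varepsilon>0$ is small. Crossing any wall of $C$ through $q$ lowers a coordinate, and crossing the remaining wall raises one. The alcove of $s_0$ is $\ep_\theta$, so \eqref{chev} gives
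$$
\xi_{\ep_\theta}\,\xi_C=\xi_{C+\ep_\alpha}
$$
with $\alpha$ short. Since $\alpha\neq\theta$, the equivalent conditions of Theorem A fail.

Next let $G=\mathrm{Spin}_8$, with central node $2$, and let $x:=s_2s_0$. For $\{i,j,l\}=\{1,3,4\}$, formula \eqref{chev} gives $\xi_{s_0}\xi_{s_ix}=\xi_{s_js_ix}+\xi_{s_ls_ix}$. Hence
$$
\xi_{s_1s_3x}=\tfrac12\,\xi_{s_0}\,\big(\xi_{s_1x}+\xi_{s_3x}-\xi_{s_4x}\big)\,.
$$
So over $\Q$, a factor of a Schubert class need not be a multiple of a Schubert class. Also $\xi_{s_0}^2=2\,\xi_x$, so the coefficient one in Theorem B matters. We now show that neither phenomenon occurs for $\SL_n$.

\section{Prime Schubert classes for $\SL_n$}

\subsection{Carries and primes}

Let $G=\SL_n$. A point of a dominant alcove is a sequence $p_1>\cdots>p_n$, up to a common shift, and $A_{ij}=\lfloor p_i-p_j\rfloor$ for $i<j$. We denote the carries by $A_{ijl}:=A_{il}-A_{ij}-A_{jl}$ for $i<j<l$, and define
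$$
S(A):=\{\,j\mid A_{ijl}=1\text{ for some }i<j<l\,\}\,.
$$
Picture $p_1,\ldots,p_n$ as beads on the circle $\R/\Z$. Then $A_{ijl}=1$ exactly when, moving upward from bead $l$, one meets $i$ before $j$.

Call a dominant alcove $A\neq0$ \emph{prime} if it is not a sum $B+C$ of nonzero dominant alcoves with $S(B)\cap S(C)=\emptyset$. By Bott \cite{B} and Lam \cite{L}, we have $H_*(\Om K,\Z)=\Z[h_1,\ldots,h_{n-1}]$, where $h_r:=\xi_{s_{r-1}\cdots s_1s_0}$.

\begin{result}{Theorem C}
Let $G=\SL_n$, and let $\F$ be any field.
\begin{enumerate}
\item[(i)] If $B,C$ are dominant alcoves with $S(B)\cap S(C)=\emptyset$, then $B+C$ is an alcove and $\xi_{B+C}=\xi_B\,\xi_C$.
\item[(ii)] There are no other factorizations. If $\xi_A=fg$ in $\F[h_1,\ldots,h_{n-1}]$, then up to scalars $f=\xi_B$ and $g=\xi_C$, where $A=B+C$ and $S(B)\cap S(C)=\emptyset$. In particular, $\xi_A$ is irreducible if and only if $A$ is prime.
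\item[(iii)] The prime alcoves are the fundamental coweights, together with the dominant alcoves $A\neq0$ which vanish on the simple roots and have no \emph{cut}. Here a cut is an index $m$ such that the beads $1,\ldots,m$ are adjacent on the circle, in any order, and $S(A)$ meets both $[1,m]$ and $[m+1,n]$.
\end{enumerate}
\end{result}

\begin{proof}[Proof of {\rm(i)} and {\rm(iii)}]
If $j\notin S(C)$, then $C_{il}=C_{ij}+C_{jl}$ for $i\leq j\leq l$, where $C_{jj}:=0$. So $C$ is linear at the nodes $j-1$ and $j$. If $S(B)\cap S(C)=\emptyset$, then one of $B,C$ is therefore linear at each node. Moreover the carries of $B+C$ are $0$ or $1$. Thus (i) follows from Theorem A.

For (iii), note that if $A_{i,i+1}>0$, we may subtract the $i$th fundamental coweight and stay dominant. Such an $A$ is prime only if it equals this coweight. Conversely, the fundamental coweights are prime, because their summands can have no carries.

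Now let $A\neq0$ vanish on the simple roots. Linearity at $m$ means that, after subtracting integers from the $p_i$, we have $0<p_i-p_l<1$ for all $i\leq m<l$. This says exactly that the beads $1,\ldots,m$ are adjacent.

Suppose $A=B+C$ is not prime. Then $S(B)$ and $S(C)$ are disjoint and non-empty. After exchanging $B$ and $C$ if necessary, there is an $m\in S(B)$ such that the next element of $S(A)$ lies in $S(C)$. Then $m+1\notin S(B)$ and $m\notin S(C)$. So $B$ and $C$ are both linear at $m$, and $m$ is a cut.

Conversely, let $m$ be a cut. Then $A=\lam+\ka^1+\ka^2$, where $\lam$ is a coweight and $\ka^1,\ka^2$ are supported on the roots inside $[1,m]$ and $[m+1,n]$ respectively. The carries of $\ka^1$ agree with those of $A$ when the middle index is at most $m$, and vanish otherwise. The opposite holds for $\ka^2$. Adjust each by a coweight so that it vanishes on the simple roots. This gives nonzero dominant alcoves $B,C$ with $A=B+C$ and $S(B)\cap S(C)=\emptyset$.
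\end{proof}

This proof also gives the rule for factoring $\xi_A$: remove fundamental coweights as long as possible, and then split repeatedly at cuts. It remains to prove (ii).

\subsection{Leading forms}

The Pieri rule \cite{LM,L,LLMS} states that $h_r\,\xi_w=\sum\xi_{vw}$. The sum is over the cyclically decreasing $v$ of length $r$ such that $vw$ is minimal in its coset and has length $\ell(w)+r$. Here $v$ is cyclically decreasing if it is a product of distinct simple reflections in which $s_{i+1}$ precedes $s_i$ whenever both occur, with indices modulo $n$.

We translate this into beads. The walls of an alcove correspond to the gaps between neighboring beads, and their types increase cyclically as we move downward. A cyclically decreasing $v$ is determined by a proper set of gaps, or equivalently by the set $J$ of beads just below those gaps. It moves each bead outside $J$ downward, past the run of beads of $J$ directly beneath it. Moving $m$ down past $j$ raises $A_{jm}$ if $j<m$, and lowers $A_{mj}$ otherwise. For $j\in J$, let $m(j)$ be the first bead above $j$ which is not in $J$. The rule becomes
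\begin{equation}\label{pieri}
h_r\,\xi_A=\sum_J\xi_{A^J}\,,\qquad A^J:=A+\sum_{j\in J}\ep_{j,m(j)}\,,
\end{equation}
summed over the $r$-element subsets $J$ with $m(j)>j$ for all $j\in J$.

Let $n\geq3$. Write $A'$ and $A''$ for the restrictions of $A$ to the indices $[2,n]$ and $[1,n-1]$; these are dominant alcoves for $\SL_{n-1}$. Put
$$
\row(A):=\sum_jA_{1j}\,,\qquad\col(A):=\sum_iA_{in}\,.
$$
The alcove $A$ is determined by $A'$ and $\row(A)$. Indeed, $A'$ determines the order of the points $p_j+d$ with $j\geq2$ and $d\geq1$, and $\row(A)$ counts those below $p_1$.

For $f=\sum f_A\xi_A$ with coefficients in $\F$, let $\row(f)$ be the largest $\row(A)$ with $f_A\neq0$, and define $\col(f)$ likewise. When $\row(f)\leq d$, put
$$
\pi_d(f):=\sum_{\row(A)=d}f_A\,\xi_{A'}\ \in\ \F[h_1,\ldots,h_{n-2}]\,.
$$

\begin{result}{Lemma 3}
We have $\row(fg)=\row(f)+\row(g)$. If $\row(f)\leq d$ and $\row(g)\leq e$, then $\pi_{d+e}(fg)=\pi_d(f)\,\pi_e(g)$.
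\end{result}

\begin{proof}
In \eqref{pieri}, $\row(A^J)$ equals $\row(A)+1$ if $1\in J$, and $\row(A)$ otherwise. When $1\in J$, the condition $m(1)>1$ is automatic, and deleting bead $1$ changes no other $m(j)$. So $J\mapsto J\setminus\{1\}$ matches these terms with the terms of $h_{r-1}\xi_{A'}$, where $h_0:=1$. Thus $\row(f)\leq d$ implies
$$
\row(h_rf)\leq d+1\,,\qquad\pi_{d+1}(h_rf)=h_{r-1}\,\pi_d(f)\,.
$$
Give every $h_r$ degree one. By induction, a polynomial $f$ of degree at most $d$ has $\row(f)\leq d$, and $\pi_d(f)$ is obtained from its part of degree $d$ by substituting $h_r\mapsto h_{r-1}$. This substitution is injective on forms of degree $d$. Hence $\row(f)$ is the degree of $f$, and both assertions follow.
\end{proof}

The diagram automorphism of $\SL_n$ induces a ring automorphism which reverses the order of the indices. So the same statements hold with $\col$ and $A''$ in place of $\row$ and $A'$.

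\subsection{Overlapping carries}

Directly from the definition, the carries of any alcove satisfy
\begin{equation}\label{cocycle}
A_{ijl}+A_{ilm}=A_{ijm}+A_{jlm}\qquad(i<j<l<m)\,.
\end{equation}
For restricted alcoves we keep the original labels of the indices.

\begin{result}{Lemma 4}
Let $B$, $C$ and $B+C$ be alcoves such that
$$
S(B')\cap S(C')=S(B'')\cap S(C'')=\emptyset\,,\qquad S(B)\cap S(C)\neq\emptyset\,.
$$
Then either $B_{1mn}=1$ for all $1<m<n$, or $C_{1mn}=1$ for all $1<m<n$.
\end{result}

\begin{proof}
Fix $j\in S(B)\cap S(C)$. Call $(i,l)$ a witness for $B$ if $B_{ijl}=1$, and similarly for $C$. By hypothesis, one of the two alcoves has $i=1$ in all its witnesses, and one has $l=n$ in all its witnesses.

Suppose first that one of them, say $B$, has $(1,n)$ as its only witness. Apply \eqref{cocycle} to $(1,m,j,n)$ if $m<j$, and to $(1,j,m,n)$ if $m>j$. In either case we get $B_{1mn}=1$, as required.

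Otherwise we may assume that all witnesses of $B$ begin with $1$, and that one of them is $(1,l)$ with $l<n$. Likewise all witnesses of $C$ end with $n$, and one of them is $(i,n)$ with $i>1$. Since $B_{ijl}=0$, applying \eqref{cocycle} to $(1,i,j,l)$ gives $B_{1il}=1$. So $i\in S(B'')$, which forces $C_{1ij}=0$. Applying \eqref{cocycle} to $(1,i,j,n)$ now gives $C_{1jn}=1$. The mirror image of this argument gives $B_{1jn}=1$. Then $B+C$ has a carry equal to $2$, which is impossible.
\end{proof}

\subsection{Irreducibility}

We prove Theorem C(ii) by induction on $n$. For $n=2$ we have $\xi_A=h_1^{|A|}$, and there is nothing to prove. Let $n\geq3$.

Every dominant alcove is a sum of primes whose sets $S$ are pairwise disjoint. By part (i) and unique factorization, it is enough to prove that $\xi_A$ is irreducible when $A$ is prime. Suppose instead that $\xi_A=fg$ with $f,g$ non-constant. Both factors are homogeneous for the dimension grading.

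\smallskip
{\it Step 1: the leading terms.} By Lemma 3,
$$
\pi_{\row(f)}(f)\ \pi_{\row(g)}(g)=\xi_{A'}\,.
$$
By induction, each factor on the left is a multiple of one Schubert class. So $f$ and $g$ have unique terms $\xi_B$ and $\xi_C$ maximizing $\row$, and
$$
B'+C'=A'\,,\qquad S(B')\cap S(C')=\emptyset\,.
$$
We may rescale so that both terms have coefficient $1$. In the same way, $f$ and $g$ have unique terms maximizing $\col$.

Since $\row(A)=\row(B)+\row(C)$ and $\xi_{B'}\xi_{C'}=\xi_{A'}$, Lemma 3 shows that $\xi_A$ occurs in $\xi_B\,\xi_C$. Therefore
$$
\col(A)\leq\col(B)+\col(C)\leq\col(f)+\col(g)=\col(A)\,.
$$
So $\xi_B$ and $\xi_C$ are also the terms maximizing $\col$. By induction again, $B''+C''=A''$ and $S(B'')\cap S(C'')=\emptyset$.

Thus $A$ and $B+C$ agree on every root except possibly $\theta$. Since $|A|=|B|+|C|$, we get $A=B+C$. As $A$ is prime, $S(B)\cap S(C)\neq\emptyset$. In particular $A$ is not a coweight. By (iii) it vanishes on the simple roots, and so do $B$ and $C$.

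\smallskip
{\it Step 2: the error term.} By Lemma 4 we may assume that $B_{1mn}=1$ for all $m$. Then $C_{1mn}=0$ for all $m$. Put $B^\circ:=B-\ep_{1n}$ and $A^\circ:=A-\ep_{1n}=B^\circ+C$. These are dominant alcoves with no carry at any $(1,m,n)$. Applying Lemma 4 to $B^\circ$ and $C$, we conclude that
$$
S(B^\circ)\cap S(C)=\emptyset\,.
$$

Let $E$ be any dominant alcove with $E_{1mn}=0$ for all $m$. Reading its beads upward from $n$ gives a word $n\,u\,1$, where $u$ is an ordering of $[2,n-1]$. Call a pair of letters of $u$ \emph{rising} if the smaller comes first. An \emph{ascent} is a rising pair of adjacent letters. For $1<i<j<n$, the carries $E_{1ij}$ and $E_{ijn}$ both equal $1$ precisely when $\{i,j\}$ is rising. By \eqref{cocycle}, $S(E)$ is then the set of letters belonging to some rising pair. The case $r=1$ of \eqref{pieri} reads
$$
h_1\,\xi_E=\xi_{E+\ep_{1n}}+\nabla_E\,,\qquad\nabla_E:=\sum_{\text{ascents }i<j}\xi_{E+\ep_{ij}}\,.
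$$

The rising pairs of $A^\circ$ are those of $B^\circ$ together with those of $C$, and these two families involve disjoint sets of letters. The position of a letter is determined by the rising pairs containing it. So each letter of $S(C)$ has the same position in $A^\circ$ as in $C$, and similarly for $B^\circ$. It follows that the ascents of $A^\circ$ are the disjoint union of those of $B^\circ$ and those of $C$.

Passing from $E$ to $E+\ep_{ij}$ at an ascent removes one rising pair, so it does not enlarge $S(E)$. Part (i) therefore gives
$$
\xi_{A^\circ}=\xi_{B^\circ}\,\xi_C\,,\qquad\nabla_{A^\circ}=\nabla_{B^\circ}\,\xi_C+\xi_{B^\circ}\nabla_C\,.
$$
Substituting into $\xi_A=h_1\xi_{A^\circ}-\nabla_{A^\circ}$, and using $\xi_B=h_1\xi_{B^\circ}-\nabla_{B^\circ}$, we obtain
\begin{equation}\label{error}
\xi_A=\xi_B\,\xi_C-\xi_{B^\circ}\nabla_C\,.
\end{equation}

\smallskip
{\it Step 3: the error cannot be absorbed.} Write $f=\xi_B+f_1$ and $g=\xi_C+g_1$, and let $d:=\row(B)$ and $e:=\row(C)$. By \eqref{error},
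$$
\xi_B\,g_1+f_1\,\xi_C+f_1g_1+\xi_{B^\circ}\nabla_C=0\,.
$$
Here $\row(f_1)\leq d-1=\row(B^\circ)$, while $\row(g_1)\leq e-1$ and $\row(\nabla_C)\leq e$. Applying $\pi_{d+e-1}$ gives
$$
\xi_{B'}\,\big(\pi_{e-1}(g_1)+\pi_e(\nabla_C)\big)=-\,\xi_{C'}\,\pi_{d-1}(f_1)\,.
$$

The polynomials $\xi_{B'}$ and $\xi_{C'}$ are coprime. Indeed, by induction a common factor is a multiple of some $\xi_E$, where $E$ is a summand of both $B'$ and $C'$. Then $E$ has no carries and vanishes on the simple roots, so $E=0$. Comparing dimensions, we conclude that for some $a\in\F$,
\begin{equation}\label{second}
\pi_{e-1}(g_1)+\pi_e(\nabla_C)=a\,h_1\,\xi_{C'}\,.
\end{equation}

We claim that $\pi_{e-1}(g_1)=0$. If not, $g_1$ has a term $\xi_E$ with $\row(E)=e-1$. By \eqref{second}, $E'\geq C'$ in every coordinate. Since $\col(E)<\col(C)$, this forces $E_{1n}<C_{1n}$. For $1<j<n$ we then have
$$
E_{1j}\leq E_{1n}-E_{jn}<C_{1n}-C_{jn}=C_{1j}\,.
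$$
Summing over $1<j\leq n$ gives $\row(E)\leq e-(n-1)<e-1$, a contradiction.

Thus $\pi_e(\nabla_C)=a\,h_1\xi_{C'}$. Let $n\,u\,1$ be the word of $C$, and let $i$ be the last letter of $u$. In $C'$, bead $n$ lies directly above bead $i$. So $h_1\xi_{C'}$ contains the term $\xi_{C'+\ep_{in}}$, which does not occur in $\pi_e(\nabla_C)$. Hence $a=0$, and $\pi_e(\nabla_C)=0$. But $\pi_e(\nabla_C)$ is a sum of distinct Schubert classes, one for each ascent of $u$. So $u$ is decreasing, and $S(C)=\emptyset$. This contradicts Step 1 and proves Theorem C. \qed

\subsection{Calculations for $\SL_4$ and higher $\SL_n$}

For $n=4$, the nonzero dominant alcoves which vanish on the simple roots are:
$$
\begin{array}{c|c|c}
(A_{13},A_{24},A_{14})&S(A)&\xi_A\\ \hline
(0,0,1)&\{2,3\}&h_1\\
(0,1,1)&\{3\}&h_2\\
(1,0,1)&\{2\}&h_1^2-h_2\\
(1,1,1)&\{2,3\}&h_1h_2-h_3\\
(1,1,2)&\{2,3\}&h_2\,(h_1^2-h_2)
\end{array}
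$$
The first four are prime. The last is the sum of the second and third, and this is the extra factorization observed by Magyar. It is also the sum of the first and fourth, but their sets $S$ overlap, and \eqref{error} becomes
$$
h_2\,(h_1^2-h_2)=h_1\,(h_1h_2-h_3)-(h_2^2-h_1h_3)\,.
$$
So the condition $A=B+C$ alone does not imply factorization.

For general $n$, every set $S(A)$ lies in $[2,n-1]$. Hence, apart from the classes of fundamental coweights, a Schubert class has at most $n-2$ irreducible factors, and these are distinct. The bound is attained by the alcove $A_{il}=l-i-1$. It is the sum of the primes $E^2,\ldots,E^{n-1}$, where $E^j_{il}$ is $1$ if $i<j<l$ and $0$ otherwise, and $S(E^j)=\{j\}$.

\subsection{Quantum cohomology}

Peterson's isomorphism \cite{P,LS2} identifies $H_*(\Om K)$, localized at the translation classes, with the quantum cohomology ring of the complete flag variety, localized at the quantum parameters. For sufficiently dominant $\lam,\mu\in Q^\vee$, it sends $\xi_{\lam-\chi_u}\,\xi_\mu^{-1}$ to $q^{\mu-\lam}\sigma^u$, where $\sigma^u$ is the Schubert class of $u\in W$. For $\SL_n$, the carry of $\lam-\chi_u$ at $(i,j,l)$ is $1$ exactly when $u(i),u(j),u(l)$ form one of the patterns $132$, $213$, $321$. Theorem C therefore gives:

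\begin{result}{Corollary}
For $u,v\in S_n$, the quantum product $\sigma^u*\sigma^v$ has a single term if and only if no position $j$ is the middle position of a pattern $132$, $213$ or $321$ in $u$ and also of one of these patterns in $v$. The coefficient of that term is then $1$.
\end{result}

\begin{thebibliography}{BMPS}

\bibitem[AK]{AK} J.~Anderson and M.~Kogan, \emph{The algebra of Mirkovi\'c--Vilonen cycles in type A}, Pure Appl. Math. Q. 2 (2006).

\bibitem[BMPS]{BMPS} J.~Blasiak, J.~Morse, A.~Pun and D.~Summers, \emph{Catalan functions and $k$-Schur positivity}, J. Amer. Math. Soc. 32 (2019).

\bibitem[B]{B} R.~Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. 5 (1958).

\bibitem[Br]{Br} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003).

\bibitem[D]{D} T.~Denton, \emph{Canonical decompositions of affine permutations, affine codes, and split $k$-Schur functions}, arXiv:1204.2591.

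\bibitem[Fe]{Fe} J.~Fei, \emph{Cluster geometry of universal Schubert polynomials I: geometric bases and cluster monomials}, arXiv:2608.29125.

\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. 4 (1995).

\bibitem[HMS]{HMS} X.~Han, S.~Ma and S.~C.~C.~Sun, \emph{Factorizations by column blocks and Schubert polynomials as products of key polynomials}, arXiv:2610.36993.

\bibitem[Hi]{Hi} A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris 298 (1984).

\bibitem[Ka]{Ka} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. 171 (2010).

\bibitem[Kn]{Kn} A.~Knutson, \emph{Schubert calculus and shifting of interval positroid varieties}, arXiv:1408.1261.

\bibitem[L]{L} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008).

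\bibitem[LLMS]{LLMS} T.~Lam, L.~Lapointe, J.~Morse and M.~Shimozono, \emph{Affine insertion and Pieri rules for the affine Grassmannian}, Mem. Amer. Math. Soc. 208 (2010).

\bibitem[LS1]{LS1} T.~Lam and M.~Shimozono, \emph{Dual graded graphs for Kac--Moody algebras}, arXiv:math/0702090.

\bibitem[LS2]{LS2} T.~Lam and M.~Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010).

\bibitem[LM]{LM} L.~Lapointe and J.~Morse, \emph{A $k$-tableau characterization of $k$-Schur functions}, Adv. Math. 213 (2007).

\bibitem[LL]{LL} N.~C.~Leung and C.~Li, \emph{Functorial relationships between $QH^*(G/B)$ and $QH^*(G/P)$}, J. Differential Geom. 86 (2010).

\bibitem[M]{M} P.~Magyar, \emph{Schubert classes of a loop group}, arXiv preprint, May 2007.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

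\bibitem[P]{P} D.~Peterson, \emph{Quantum cohomology of $G/P$}, lectures at MIT, 1997.

\bibitem[Sh]{Sh} J.-Y.~Shi, \emph{Alcoves corresponding to an affine Weyl group}, J. London Math. Soc. 35 (1987); and \emph{On two presentations of the affine Weyl groups of classical types}, J. Algebra 221 (1999).

\bibitem[T]{T} M.~Takigiku, \emph{A Pieri-type formula and a factorization formula for sums of $K$-$k$-Schur functions}, arXiv:1802.06335.

\end{thebibliography}

\end{document}
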